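# A short proof of the trichotomy near the ground state for the energy-critical heat equation in dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada proved that a solution of $u_t=\Delta u+|u|u$ on $\mathbb R^6$, with $H^1$ data close in $\dot H^1$ to the ground state, either converges to a ground state, decays to zero, or blows up at the type I rate. We give a short proof of the full theorem. It uses the energy identity, the maximum principle and classical spectral facts. It needs no ancient solutions, no stability theory for blow-up, and no potential-well theorem.

## 1. Introduction

Consider
$$u_t=\Delta u+f(u),\qquad f(u)=|u|u,\qquad x\in\mathbb R^6. \tag{1}$$
The ground states are
$$Q(x)=\Big(1+\frac{|x|^2}{24}\Big)^{-2},\qquad Q_\xi(x)=\lambda^{-2}Q\Big(\frac{x-z}{\lambda}\Big),\qquad \xi=(\xi_0,\dots,\xi_6)=(\lambda,z)\in(0,\infty)\times\mathbb R^6 .$$

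**Theorem** (Harada [H1, Theorem 2]). *There is $\eta>0$ with the following property. Let $u_0\in H^1(\mathbb R^6)$ satisfy $\|\nabla(u_0-Q)\|_2<\eta$, and let $u\in C([0,T);H^1)$ be the maximal solution of (1) with $u(0)=u_0$. Then one of the following holds.*

1. *$T=\infty$, and $\|\nabla(u(t)-Q_{\xi_\infty})\|_2\to0$ for some $\xi_\infty\in(0,\infty)\times\mathbb R^6$.*
2. *$T=\infty$, and $\|\nabla u(t)\|_2+\|u(t)\|_\infty\to0$.*
3. *$T<\infty$, and $\sup_{t_0\le t<T}(T-t)\|u(t)\|_\infty<\infty$ for every $t_0\in(0,T)$.*

In case 3 one may take $t_0=0$ exactly when $u_0$ is bounded.

### Previous work

Collot, Merle and Raphaël [CMR] proved the trichotomy in dimensions $n\ge7$ for $\dot H^1$ data, and Harada [H1] extended their method to $n=6$. In this dimension the scale need not converge for data that are only in $\dot H^1$ [H4], and type II blow-up occurs for some sign-changing data [H2].

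I know of no proof of the Theorem other than [H1]. Jeong and Kim [JK] classify radial $\dot H^1$-bounded solutions of (1), starting from soliton resolution. Their result covers neither non-radial data nor case 3. The non-radial results of Kim and Merle [KM], and the type I theorem of Wang and Wei [WW] for nonnegative solutions, require $n\ge7$.

The proof in [H1] has three parts.

- Case 1 rests on a corrected $L^2$ energy identity for the remainder, coupled to modulation equations with quadratic corrections.
- Case 2 quotes a potential-well theorem of Ishiwata.
- Case 3 compares the solution with the ancient solution $Q^+$ of [CMR]. It then uses that $Q^+$ has a nondegenerate ODE-type blow-up, and quotes the stability of such blow-up [H3].

### What is new

The new contribution is the proof, which replaces each of these three parts by an elementary argument.

- **Case 1 (§4).** Interpolation gives a Łojasiewicz-type inequality, so the energy converges at a power rate. This rate absorbs the logarithmic losses of dimension six.
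- **Case 2 (§5).** A convex combination of $Q$ and a small solution is a global supersolution.
- **Case 3 (§6).** One application of the maximum principle shows that a solution which is *almost* increasing at a single time, and blows up soon enough, does so at the type I rate (Lemma 6).

Several ideas are borrowed. Modulation, the control of the remainder by the dissipation, and the linear correction of the parameters come from [CMR]. The cancellation in (15) and the splitting in (16) are versions of observations in [H1]. Section 6 uses Kaplan's eigenfunction method [K] and modifies the auxiliary function of Friedman and McLeod [FM]. The use of convexity to build supersolutions is classical; see [QS]. Apart from textbook inequalities, only the facts (A) and (B) below are quoted without proof.

**Notation.** We write $(\cdot,\cdot)$ for the $L^2$ pairing and $y=(x-z)/\lambda$. Constants $C,c>0$ are absolute, while $C_u,c_u>0$ may depend on the solution. We use the Sobolev and Rellich inequalities on $\mathbb R^6$:
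$$\|\phi\|_3\le C\|\nabla\phi\|_2,\qquad \|\phi\|_6+\big\||x|^{-2}\phi\big\|_2\le C\|\Delta\phi\|_2 .$$

## 2. Standard tools

**(A) Local theory** (see [W], [BC], [QS]). For $u_0\in H^1$ the maximal solution is classical for $t>0$ and lies in $C((0,T);H^2)\cap C^1((0,T);H^1)$. Both $u$ and $u_t$ are bounded on $\mathbb R^6\times[t_1,t_2]$ for $0<t_1<t_2<T$. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T$. The energy
$$E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac13\|u\|_3^3\qquad\text{satisfies}\qquad \tfrac{d}{dt}E(u)=-\|u_t\|_2^2 .$$
Data $h\in L^3\cap L^\infty$ also generate a maximal solution, which we denote by $H[h]$. It is continuous in $L^3$, is bounded on compact time intervals, and obeys the same blow-up criterion. The comparison principle holds for bounded sub- and supersolutions. We also use interior parabolic Hölder and Schauder estimates.

**(B) The linearized operator** (see [BE] and [CMR, Proposition 2.2]). Let
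$$L=\Delta+2Q,\qquad B(g)=\int|\nabla g|^2-2Qg^2 .$$
The kernel of $L$ in $\dot H^1$ is spanned by $Z_0=-2Q-x\cdot\nabla Q$ and $Z_j=-\partial_jQ$, $1\le j\le6$. There are $e_0>0$ and a smooth $Y>0$ with $LY=e_0Y$ and $\|Y\|_2=1$. Both $Y$ and $\nabla Y$ decay exponentially. Finally, $B(g)\ge0$ for all $g\in\dot H^1$ with $(g,Y)=0$.

The functions $Y,Z_0,\dots,Z_6$ lie in $H^2$ and are mutually orthogonal in $L^2$. Also $\partial_{\xi_j}Q_\xi=\lambda^{-3}Z_j(y)$. Harnack's inequality along a chain of unit balls gives
$$Y(x)\ge ce^{-C|x|}. \tag{2}$$
By linear independence we can fix $\Psi_0,\dots,\Psi_6\in C_c^\infty$ with $(\Psi_i,Z_j)=\delta_{ij}$ and $(\Psi_i,Y)=0$.

The next three lemmas are well known. We include their short proofs.

**Lemma 1 (small data).** *There is $\varepsilon_0>0$ such that, if $h\in L^3\cap L^\infty$ and $\|h\|_3\le\varepsilon_0$, then $H=H[h]$ is global and*
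$$\|H(t)\|_3+t\|H(t)\|_\infty\le C\|h\|_3\qquad(t\ge0).$$

*Proof.* Let $m(t)=\sup_{s\le t}(\|H(s)\|_3+s\|H(s)\|_\infty)$. For $s\le t$ we have $\|H(s)^2\|_2\le m^2s^{-1/2}$ and $\|H(s)^2\|_\infty\le m^2s^{-2}$. By Duhamel's formula, $\|H(t)\|_3+t\|H(t)\|_\infty$ is at most
$$C\|h\|_3+Cm^2\Big(\int_0^t\frac{ds}{(t-s)^{1/2}s^{1/2}}+t\int_0^{t/2}\frac{ds}{(t-s)^{3/2}s^{1/2}}+t\int_{t/2}^t\frac{ds}{s^2}\Big).$$
So $m\le C\|h\|_3+Cm^2$, and the claim follows by continuity. ∎

Since $f$ is odd, and convex on $[0,\infty)$, comparison gives the following.

**Convexity principle.** *Let $v_1,v_2\ge0$ be solutions of (1), bounded on compact time intervals. Let $0<\theta<1$ and $0<t_0<T$. If*
$$|u(t_0+t)|\le(1-\theta)v_1(t)+\theta v_2(t)$$
*holds at $t=0$, then $u$ exists and satisfies this bound as long as $v_1$ and $v_2$ exist.*

Take $\theta=\frac12$, $v_1=(\lambda^2/2-t)^{-1}$ and $v_2=H[\,2|u(t_0)-Q_\xi|\,]$. Since $Q_\xi\le\lambda^{-2}$, we obtain
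$$\|u(t_0)-Q_\xi\|_3\le\varepsilon_0/2\quad\Longrightarrow\quad T\ge t_0+\lambda^2/2 . \tag{3}$$

**Lemma 2 (coercivity).** *Let $g\in\dot H^1$ and $w\in H^2$ be orthogonal to all the $\Psi_j$, and let $(g,Y)=0$. Then*
$$\|\nabla g\|_2^2\le CB(g),\qquad \|\Delta w\|_2\le C\|Lw\|_2 .$$

*Proof.* Suppose that $\|\nabla g_n\|_2=1$ and $B(g_n)\to0$, and let $g$ be a weak limit point. Local compactness and $Q\in L^3$ give $\int2Qg^2=1$, so $B(g)\le0$. Thus $g$ minimizes $B$ on $Y^\perp$, and $Lg$ is a multiple of $Y$. Since $(Lg,Y)=e_0(g,Y)=0$, we get $Lg=0$. Orthogonality to the $\Psi_j$ forces $g=0$, a contradiction.

Suppose that $\|\Delta w_n\|_2=1$ and $\|Lw_n\|_2\to0$, and let $w$ be a weak limit point in $L^6$. Along a subsequence, $Qw_n\to Qw$ in $L^2$ for the same reason. So $\|2Qw\|_2=1$ and $Lw=0$. Then $-\Delta w=2Qw\in L^{3/2}\subset\dot H^{-1}$, so $w\in\dot H^1$. Again $w=0$, a contradiction. ∎

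**Lemma 3 (modulation).** *Let $d(u)=\inf_\xi\|\nabla(u-Q_\xi)\|_2$. For some $\delta_0>0$ there is a $C^1$ map $u\mapsto\xi$ on $\{u\in\dot H^1:d(u)<\delta_0\}$ such that $w=u-Q_\xi$ satisfies*
$$(w,\Psi_j(y))=0\quad(0\le j\le6),\qquad \|\nabla w\|_2\le Cd(u).$$

*Proof.* The smooth map $(u,\xi)\mapsto\big((u-Q_\xi,\lambda^{-4}\Psi_j(y))\big)_j$ vanishes at $(Q,(1,0))$, and its $\xi$-derivative there is $-I$. Apply the implicit function theorem near $Q$, and transport the result by scalings and translations. For small $\delta_0$ the local maps agree on overlaps, because $\|\nabla(Q_\xi-Q)\|_2\to0$ forces $\xi\to(1,0)$. ∎

## 3. The flow near the ground states

Throughout, $\delta>0$ is a sufficiently small absolute constant and $\eta=\delta^2$. The constants $C,c$ do not depend on $\delta$. Let $t_*$ be the first time at which $d(u(t))=\delta$, and put $t_*=T$ if there is no such time.

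Up to time $t_*$, use Lemma 3 to write $u=U+w$ with $U=Q_{\xi(t)}$. Then $\|\nabla w\|_2\le C\delta$. Define
$$a=(w,\lambda^{-4}Y(y)),\qquad w=\lambda^{-2}(aY+g)(y),\qquad D=\|u_t\|_2,\qquad \mathcal E=E(u)-E(Q).$$
Then $|a|\le C\|\nabla w\|_2$, and $g$ is orthogonal to $Y$ and to all the $\Psi_j$. Taylor expansion of $E$ at $U$ gives
$$\mathcal E=-\tfrac{e_0}{2}a^2+\tfrac12B(g)+O(\|\nabla w\|_2^3). \tag{4}$$
In particular, since $\dot{\mathcal E}=-D^2$,
$$|\mathcal E|\le C\|\nabla w\|_2^2,\qquad \int_0^{t_*}D^2\,dt\le C\delta^2. \tag{5}$$

Put $L_U=\Delta+2U$ and $u_-=\max(-u,0)$. Equation (1) reads
$$u_t=L_Uw+N,\qquad N=w^2-2u_-^2,\qquad |N|\le w^2. \tag{6}$$
We have $\|N\|_2\le\|w\|_3\|w\|_6\le C\delta\|\Delta w\|_2$. Lemma 2, rescaled, therefore gives
$$\|\Delta w\|_2\le CD,\qquad \|L_Uw\|_2\le(1+C\delta)D. \tag{7}$$

All our modulation equations come from one identity. If $\xi\mapsto\Phi(\cdot\,;\xi)$ is $C^1$ with values in $L^2$, then
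$$\frac d{dt}(w,\Phi)=(u_t,\Phi)-\sum_{j=0}^6\dot\xi_j\,(\lambda^{-3}Z_j(y),\Phi)+\dot\xi\cdot(w,\nabla_\xi\Phi). \tag{8}$$

First take $\Phi=\lambda^{-3}\Psi_i(y)$. The left side vanishes, and $\|\Phi\|_2$ and $\|\nabla_\xi\Phi\|_{3/2}$ do not depend on $\xi$. So $|\dot\xi_i|\le CD+C\delta|\dot\xi|$. Hence
$$|\dot\xi|\le CD,\qquad \|w_t\|_2\le D+C|\dot\xi|\le CD. \tag{9}$$

Next take $\Phi=\lambda^{-4}Y(y)$. The sum in (8) vanishes, and $\|\Phi\|_{3/2}$ and $\|\nabla_\xi\Phi\|_{6/5}$ do not depend on $\xi$. Using (6), (9) and $\|w\|_6\le CD$, we get
$$|\dot a-e_0\lambda^{-2}a|\le CD^2. \tag{10}$$

**Lemma 4 (exit).** *If $t_*<T$, then at time $t_*$*
$$c\delta\le|a|\le C\delta,\qquad \|\nabla g\|_2\le C\delta^{3/2}.$$

*Proof.* By Cauchy–Schwarz and (7),
$$e_0|a|/\lambda=|(L_Uw,\lambda^{-3}Y(y))|\le(1+C\delta)D .$$
With (10) this gives
$$\frac d{dt}\Big(\mathcal E+\frac{e_0}2a^2\Big)\le-D^2+\frac{e_0^2a^2}{\lambda^2}+C\delta D^2\le C\delta D^2 .$$
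By (5), $\mathcal E+\frac{e_0}2a^2\le C\eta^2+C\delta^3\le C\delta^3$ on $[0,t_*]$. Then (4) and Lemma 2 give $\|\nabla g\|_2^2\le C\delta^3$. The lower bound on $|a|$ follows because $\delta\le\|\nabla w\|_2\le C|a|+\|\nabla g\|_2$ at time $t_*$. ∎

There are thus three possibilities: $t_*=T$; $t_*<T$ with $a(t_*)<0$; and $t_*<T$ with $a(t_*)>0$. We show that they lead to cases 1, 2 and 3 of the Theorem, respectively.

## 4. No exit: convergence to a ground state

Assume $t_*=T$, and put
$$M(t)=1+\|w(0)\|_2+\int_0^tD .$$
This is finite because $u_0\in L^2$. By (9), (5) and (7),
$$\|w\|_2\le CM\le C_u(1+t)^{1/2},\qquad \|\nabla w\|_2^2\le\|w\|_2\|\Delta w\|_2\le CMD. \tag{11}$$

**Lemma 5.** *If $T=\infty$, then for an absolute constant $\gamma>0$,*
$$\|\nabla w(t)\|_2^2+\int_t^\infty D^2\le C_u(1+t)^{-\gamma}.$$

*Proof.* Since $D\in L^2(0,\infty)$, there are $t_n\to\infty$ with $t_n^{1/2}D(t_n)\to0$. By (11), $\|\nabla w(t_n)\|_2\to0$. So $\mathcal E(t_n)\to0$ and $a(t_n)\to0$. In particular
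$$\mathcal E(t)=\int_t^\infty D^2\ge0 .$$
By (10), $\frac d{dt}|a|\ge-CD^2$ almost everywhere. Integrating over $[t,t_n]$ and letting $n\to\infty$ gives $|a|\le C\mathcal E$. Lemma 2 and (4) give $\|\nabla w\|_2^2\le C(a^2+\mathcal E)+C\delta\|\nabla w\|_2^2$. Hence
$$\|\nabla w\|_2^2\le C\mathcal E. \tag{12}$$

It remains to estimate $\mathcal E$. By (5) and (11), $\mathcal E\le KMD$ for an absolute constant $K\ge1$. Therefore
$$\frac d{dt}\big(M\mathcal E^K\big)=D\,\mathcal E^{K-1}(\mathcal E-KMD)\le0 .$$
This yields the Łojasiewicz-type inequality
$$\mathcal E^{K+1}\le K(M\mathcal E^K)D\le C_uD. \tag{13}$$
So $\dot{\mathcal E}\le-c_u\mathcal E^{2K+2}$, and $\mathcal E\le C_u(1+t)^{-1/(2K+1)}$. ∎

Whether or not $T$ is finite, we now have
$$\sup_{t<T}\ \log(2+t)\,\|\nabla w\|_2<\infty,\qquad \int_0^T\Big(D^2\log(2+t)+\frac{D}{2+t}\Big)dt<\infty. \tag{14}$$
For $T<\infty$ this follows from (5) and $\|\nabla w\|_2\le C\delta$. For $T=\infty$ it follows from Lemma 5, by summing over dyadic intervals.

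**The scale.** Put $\rho=\lambda+|x-z|$ and $s=|x-z|^2/24$. Then $U=\lambda^2(s+\lambda^2)^{-2}$, and
$$V:=\lambda^{-1}\partial_\lambda U=\lambda^{-4}Z_0(y)=\frac{2(s-\lambda^2)}{(s+\lambda^2)^3}.$$
This is a smooth function of $(\lambda,x-z)\in\mathbb R^7\setminus\{0\}$, homogeneous of degree $-4$. Therefore
$$|V|\le C\rho^{-4},\qquad |\nabla_\xi V|\le C\rho^{-5}. \tag{15}$$

Let $\ell=\log(2+t)+|\log\lambda|$, so that $\int_{|x-z|<2+t}\rho^{-6}\,dx\le C\ell$. Hölder's inequality, applied inside and outside this ball, gives
$$\int\frac{|w|}{\rho^4}\le C\Big(\ell\|w\|_3+\frac{\|w\|_2}{2+t}\Big),\qquad \int\frac{|w|}{\rho^5}\le C\Big(\ell\|w\|_6+\frac{\|w\|_3}{2+t}\Big). \tag{16}$$
Rellich's inequality and (7) give $\int|N|\rho^{-4}\le CD^2$. Set
$$\alpha=\ell\|\nabla w\|_2+\frac{\|w\|_2}{2+t},\qquad \beta=\ell D^2+\frac D{2+t},\qquad X=\|Z_0\|_2^2\log\lambda+(w,V).$$
Since $L_UV=0$, identity (8) with $\Phi=V$ says that $\dot X=(N,V)+\dot\xi\cdot(w,\nabla_\xi V)$. Hence
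$$|(w,V)|\le C\alpha,\qquad |\dot X|\le C\beta. \tag{17}$$

By (11) and (14), $\alpha\le C\delta|\log\lambda|+C_u$. As $\delta$ is small, this gives $|\log\lambda|\le C|X|+C_u$. By (14) again,
$$|\dot X|\le CD^2|X|+\beta_1\qquad\text{with }\beta_1\in L^1(0,T).$$
Gronwall's lemma shows that $X$ is bounded. So $\log\lambda$ is bounded on $[0,T)$, and (3) forces $T=\infty$.

Now $\beta\in L^1(0,\infty)$ by (14), and $\alpha\to0$ by (11) and Lemma 5. By (17), $X$ converges and $(w,V)\to0$. Thus $\lambda(t)\to\lambda_\infty\in(0,\infty)$.

**The centre.** For $1\le j\le6$, the function
$$\Phi_j=\partial_{z_j}U=\frac{\lambda^2(x_j-z_j)}{6(s+\lambda^2)^3}$$
satisfies $L_U\Phi_j=0$, $|\Phi_j|\le C\lambda\rho^{-4}$ and $|\nabla_\xi\Phi_j|\le C\lambda\rho^{-5}$. So (8) and (16) give
$$|(w,\Phi_j)|\le C\lambda\alpha,\qquad \Big|\frac d{dt}\big(\|Z_j\|_2^2\,z_j+(w,\Phi_j)\big)\Big|\le C\lambda\beta .$$
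Hence $z(t)$ converges. Since $\|\nabla w\|_2\to0$, case 1 of the Theorem holds.

## 5. Exit with $a<0$: decay

In this section and the next, $t_*<T$. Cases 2 and 3 are invariant under the symmetries of (1). We may therefore translate and rescale so that the exit time is $0$ and $\xi=(1,0)$ at that time. The solution is then defined on a neighbourhood of $t=0$, and by Lemma 4,
$$u(0)=Q+aY+g,\qquad c\delta\le|a|\le C\delta,\qquad (g,Y)=0,\qquad \|g\|_3\le C\delta^{3/2}. \tag{18}$$
From now on $a$ and $g$ denote these fixed values. By (A), $g$ is bounded.

Suppose $a<0$, and let $\varepsilon\le\varepsilon_0$ be a small absolute constant. Since $Y>0$, dominated convergence gives an absolute $\sigma\in(0,1)$ with $\|(Q-Y/\sigma)_+\|_3\le\varepsilon/2$. Put
$$\theta=\sigma|a|,\qquad h=(Q-Y/\sigma)_++|g|/\theta .$$
For small $\delta$ we have $\|h\|_3\le\varepsilon$ and $|a|Y\le Q$. Hence
$$|u(0)|\le Q-|a|Y+|g|\le(1-\theta)Q+\theta h .$$
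By Lemma 1 and the convexity principle, $T=\infty$ and $|u|\le(1-\theta)Q+\theta H[h]$ for all $t\geq 0$.

For $\phi\in C_c^\infty$ we have $\int|\nabla\phi|^2-Q\phi^2=\int Q^2|\nabla(\phi/Q)|^2\ge0$. By density, $\int Qu^2\le\|\nabla u\|_2^2$. Therefore
$$\frac12\frac d{dt}\|u\|_2^2=-\|\nabla u\|_2^2+\int|u|^3\le-\theta\|\nabla u\|_2^2+\theta\|H[h]\|_3\|u\|_3^2\le-\theta(1-C\varepsilon)\|\nabla u\|_2^2 .$$
We choose $\varepsilon$ so that $C\varepsilon\le\frac12$. Then $\int_0^\infty\|\nabla u\|_2^2\,dt<\infty$, so $\|\nabla u(t_n)\|_2\to0$ for some $t_n\to\infty$.

Lemma 1, applied from the times $t_n$, gives $\|u(t)\|_3+\|u(t)\|_\infty\to0$. For $t\ge t_n$,
$$\tfrac12\|\nabla u(t)\|_2^2\le E(u(t_n))+\tfrac13\|u(t)\|_3^3 ,$$
so $\|\nabla u(t)\|_2\to0$ as well. This is case 2.

## 6. Exit with $a>0$: type I blow-up

Friedman and McLeod obtain the type I rate by propagating the inequality $u_t\ge\kappa f(u)$. Here both $u$ and $u_t$ may change sign. The next lemma allows an error in the inequality, provided the remaining lifespan is short enough.

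**Lemma 6 (a type I criterion).** *Let $u$ be a solution as in (A), and let $0<t_0<T<\infty$. Suppose there are $k,\kappa>0$ such that*
$$k(T-t_0)\le1\qquad\text{and}\qquad u_t\ge\kappa(2u^2-k^2)\ \text{ on }\mathbb R^6\times\{t_0\}.$$
*Then $\sup_{t_0\le t<T}(T-t)\|u(t)\|_\infty<\infty$.*

*Proof.* Shift time so that $t_0=0$. Let $P=\partial_t-\Delta-2|u|$. Then $Pu_t=0$ and $P(u^2)=-2|\nabla u|^2$, whatever the sign of $u$. Put
$$F=(3-e^{kt})u^2-k^2e^{kt}.$$
Since $e^{kt}\le e<3$ on $[0,T)$,
$$PF=-2(3-e^{kt})|\nabla u|^2-ke^{kt}(|u|-k)^2\le0 .$$
So $J=u_t-\kappa F$ satisfies $PJ\ge0$ and $J(0)\ge0$. Both $J$ and $u$ are bounded on $\mathbb R^6\times[0,T']$ for each $T'<T$. The maximum principle gives $J\ge0$, and hence
$$u_t\ge\kappa\big(\tfrac14u^2-3k^2\big)\qquad\text{on }\mathbb R^6\times[0,T).$$
In particular $u$ is bounded below. If $u(x,t)\ge5k$, then $u(x,\cdot)$ increases on $[t,T)$ and satisfies $u_t\ge\kappa u^2/8$ there. Integrating gives $u(x,t)\le8/(\kappa(T-t))$. ∎

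Now assume (18) with $a>0$. We verify the hypotheses of Lemma 6 at $t_0=1$.

**Step 1: the lifespan is at most logarithmic.** Since $u(0)\ge-|g|$, comparison gives $u\ge-H[|g|]$. By Lemma 1, $\|u_-(t)\|_3\le C\delta^{3/2}$ on $[0,T)$.

Let $A(t)=(u(t)-Q,Y)$. By (6) with $U=Q$, and Cauchy–Schwarz,
$$\dot A=e_0A+\int(u-Q)^2Y-2\int u_-^2Y\ge e_0A+cA^2-C\delta^3 .$$
Since $A(0)=a\ge c\delta$, the function $A$ increases and $\dot A\ge c(A+A^2)$. Therefore, for an absolute constant $C_1$,
$$T\le\int_a^\infty\frac{dA}{c(A+A^2)}\le C_1|\log\delta|. \tag{19}$$

**Step 2: pointwise bounds at time 1.** We claim that $T>1$ and
$$|u(1)-Q|\le C\delta,\qquad u_t(1)\ge c\delta Y-C\delta^{3/2}\qquad\text{on }\mathbb R^6. \tag{20}$$

For $0\le t\le1$ let $\tilde u=Q+ae^{e_0t}Y$, so that $0<\tilde u\le2$. The difference $r=u-\tilde u$ satisfies $r(0)=g$ and
$$r_t-\Delta r=f(\tilde u+r)-f(\tilde u)+(ae^{e_0t}Y)^2. \tag{21}$$
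The right side is at most $4|r|+r^2+C\delta^2$ in absolute value. Put
$$b=2e^5,\qquad H=H[\,b|g|\,],\qquad \bar r=e^{5t}\big(H/b+\delta^{3/2}\big).$$
For $t\le1$ we have $\bar r^2\le e^{5t}H^2/b+C\delta^3$. Hence
$$\bar r_t-\Delta\bar r=5\bar r+e^{5t}H^2/b\ge4\bar r+\bar r^2+\delta^{3/2}-C\delta^3 .$$
For small $\delta$, then, $\bar r$ is a supersolution and $-\bar r$ a subsolution of (21). Thus $|r|\le\bar r$ and $T>1$. By Lemma 1, $|r|\le C\delta^{3/2}$ on $\mathbb R^6\times[\frac12,1]$, and in particular $|u|\le3$ there.

Write $f(\tilde u+r)-f(\tilde u)=qr$, where $q=2\int_0^1|\tilde u+\tau r|\,d\tau$. By interior regularity for (1), the parabolic Hölder norms of $u$, and hence of $q$, are at most $C$ on $\mathbb R^6\times[\frac34,1]$. The last term of (21) has Hölder norm at most $C\delta^2$. The interior Schauder estimate for (21) now gives $|r_t(1)|\le C\delta^{3/2}$. Since $\tilde u_t(1)=ae_0e^{e_0}Y$, this proves (20).

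**Step 3: the criterion applies.** Take
$$k=\frac1{C_1|\log\delta|},\qquad \kappa=\delta^{5/4}.$$
By (19), $k(T-1)\le1$. We check that $u_t\ge\kappa(2u^2-k^2)$ at each point $(x,1)$, for small $\delta$.

If $|u(x,1)|\le k/2$, then by (20),
$$\kappa(2u^2-k^2)\le-\tfrac12\kappa k^2\le-C\delta^{3/2}\le u_t .$$

If $|u(x,1)|>k/2$, then $Q(x)\ge k/4$ by (20). So $|x|\le C|\log\delta|^{1/4}$, and (2) gives $Y(x)\ge\delta^{1/8}$. Using (20) and $|u|\le3$,
$$u_t\ge c\delta^{9/8}-C\delta^{3/2}\ge18\,\delta^{5/4}\ge2\kappa u^2 .$$

Lemma 6 gives the type I bound on $[1,T)$, and (A) gives it on earlier compact time intervals. This is case 3, and the Theorem is proved. ∎

## References

[BC] H. Brezis, T. Cazenave, *A nonlinear heat equation with singular initial data*, J. Anal. Math. 68 (1996), 277–304.

[BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

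[CMR] C. Collot, F. Merle, P. Raphaël, *Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions*, Comm. Math. Phys. 352 (2017), 215–285.

[FM] A. Friedman, B. McLeod, *Blow-up of positive solutions of semilinear heat equations*, Indiana Univ. Math. J. 34 (1985), 425–447.

[H1] J. Harada, *Dynamics near the ground state for the Sobolev critical Fujita type heat equation in 6D*, arXiv:2412.04049.

[H2] J. Harada, *A type II blowup for the six dimensional energy critical heat equation*, Ann. PDE 6 (2020).

[H3] J. Harada, *Stability of nondegenerate ODE type blowup for the Fujita type heat equation*, arXiv:2406.14218.

[H4] J. Harada, *Oscillatory behavior of solutions to the critical Fujita equation in 6D*, arXiv:2511.17891.

[JK] U. Jeong, T. Kim, *Classification for the 2-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in dimension 6*, arXiv:2609.27683.

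[K] S. Kaplan, *On the growth of solutions of quasi-linear parabolic equations*, Comm. Pure Appl. Math. 16 (1963), 305–330.

[KM] K. Kim, F. Merle, *Rigidity results in multi-bubble dynamics for non-radial energy-critical heat equation*, arXiv:2601.12517.

[QS] P. Quittner, Ph. Souplet, *Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States*, 2nd ed., Birkhäuser, 2019.

[W] F. B. Weissler, *Local existence and nonexistence for semilinear parabolic equations in $L^p$*, Indiana Univ. Math. J. 29 (1980), 79–102.

[WW] K. Wang, J. Wei, *Refined blowup analysis and nonexistence of Type II blowups for an energy critical nonlinear heat equation*, arXiv:2101.07186.
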